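\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rle}{\preccurlyeq_r}
\newcommand{\lle}{\preccurlyeq_\ell}
\newcommand{\rlt}{\prec_r}
\newcommand{\llt}{\prec_\ell}
\DeclareMathOperator{\Left}{Left}
\DeclareMathOperator{\Right}{Right}
\newcommand{\vsemi}{\operatorname{val}_{\mathrm{semi}}}
\newcommand{\vint}{\operatorname{val}_{\mathrm{int}}}

\begin{document}

\title{On-line Realizers of Semi-orders and Interval Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the on-line dimension game Spoiler reveals an order point by point, and
Algorithm maintains a fixed number of linear extensions whose intersection
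is the order revealed so far. For semi-orders of width $w$ the number of
extensions needed was known to lie between $\frac43w$ and $2w$. We show
that it is $\frac43w+O(1)$, determining it to within $2$ for every $w$. For
interval orders we lower Hopkins' upper bound $4w-4$ from 1981 to
$8\lceil w/3\rceil$ and raise the lower bound to $\frac75w-\frac52$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{realizer} of an order is a family of linear extensions such that any
two incomparable points appear in both possible ways. The dimension of the
order is the least size of a realizer. Its on-line version is a game between
Spoiler and Algorithm. Algorithm starts with $d$ empty lists. In each round
Spoiler reveals a new point together with its relations to the old points.
Algorithm inserts it into every list and may not rearrange the old points.
Spoiler wins as soon as the lists fail to form a realizer. The \emph{value}
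of the game on a class of orders is the least $d$ with which Algorithm never
loses. We write $\vsemi(w)$ and $\vint(w)$ for the values on semi-orders and
on interval orders of width at most $w$. In both games Spoiler reveals only
the order, and no intervals representing it.

The game comes from recursive combinatorics. Kierstead, McNulty and
Trotter~\cite{KMT} showed that its value is infinite already for orders of
width $3$, and that it is finite for crown-free orders of bounded width.
Felsner, Krawczyk and Trotter~\cite{FKT} proved finiteness for
$(\mathbf{k+k})$-free orders of bounded width. For interval orders the
bounds $\frac43w\leq\vint(w)\leq4w-4$, for $w\geq2$, go back to the 1981
thesis of Hopkins~\cite{Hop}. To our knowledge neither has been improved
since.

Semi-orders have dimension at most $3$ by a theorem of
Rabinovitch~\cite{Rab}, and a constant number of lists still suffices
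on-line if Spoiler has to reveal a proper interval
representation~\cite{BKKM12}. The game without a representation was studied
by Bosek, Kloch, Krawczyk and Micek~\cite{BKKM}. They proved that the value
is $w$ in the up-growing case, where each new point must be maximal. In the
general case they obtained $\vsemi(w)\leq2w$. The lower bound $\frac43w$
applies to semi-orders as well, and the correct factor remained open.

A classical way to build a realizer starts from a chain partition and places
each chain above, or below, the points incomparable with it. This is
expensive on-line. Spoiler can force $3w-2$ chains on interval
orders~\cite{KT} and $2w-1$ chains on semi-orders~\cite{FKMM}. Felsner,
Kloch, Matecki and Micek~\cite{FKMM} got below the factor $2$ for chain
partitions of up-growing semi-orders. They rank the points by their current
up sets, a ranking that the future can only refine, and they use the absence
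of $\mathbf{3+1}$ to collect the obstacles met by Algorithm in a single
antichain. We apply a similar argument to realizers, once to up sets and once to down
sets. A realizer allows the two sides of a point to be handled by unrelated
lists. For this reason we need neither the up-growing condition nor the
alternating paths by which obstacles are counted in~\cite{FKMM}.

Our main result settles the asymptotic value for semi-orders.

\begin{theorem}\label{thm:semi}
For every $w\geq2$,
\[
\left\lceil\tfrac43w\right\rceil\leq\vsemi(w)\leq
\left\lceil\tfrac43(w+1)\right\rceil .
\]
\end{theorem}

The two bounds differ by $2$ if $3$ divides $w$, and by $1$ otherwise. The
same method, combined with the levels of Kierstead and Trotter~\cite{KT},
improves the upper bound for interval orders. We also show that interval
orders are strictly harder than semi-orders for large $w$. The exact factor
for them remains open.

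\begin{theorem}\label{thm:int}
For every $w\geq2$,
\[
\tfrac75w-\tfrac52\leq\vint(w)\leq8\left\lceil\tfrac w3\right\rceil .
\]
\end{theorem}

\section{Semi-orders}

\subsection{Outline}
This section contains the proof of Theorem~\ref{thm:semi}. In
Sect.~\ref{ssec:basic} we introduce the two rankings of points used by
Algorithm. Section~\ref{ssec:lower} recalls Spoiler's strategy for the lower
bound. Algorithm's strategy is given in Sect.~\ref{ssec:upper}.

The factor $\frac43$ arises as follows. Every point $x$ needs two
guarantees: each later point incomparable with $x$ can be put before $x$ in
some list, and after $x$ in some list. We show that $w+1$ slots for each
kind of guarantee are enough, and that two lists can provide three slots.

\subsection{Basic Facts}\label{ssec:basic}
We write $x\parallel y$ if $x$ and $y$ are distinct and incomparable. The
notation $x\nless y$ allows $x=y$. Put $x\dn=\{y:y<x\}$ and
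$x\up=\{y:y>x\}$. The symbol $<$ always refers to the order presented by
Spoiler, while the words \emph{precedes}, \emph{follows}, \emph{first} and
\emph{last} refer to Algorithm's lists.

An \emph{interval order} is an order whose points can be represented by
closed real intervals, with $x<y$ exactly when the interval of $x$ lies
entirely to the left of that of $y$. Its down sets $x\dn$ form a chain under
inclusion, and so do its up sets $x\up$. It is a \emph{semi-order} if the
intervals can be chosen of equal length. A semi-order contains no
$\mathbf{3+1}$, that is, no point incomparable with all points of a
three-element chain.

A \emph{frame} for an on-line order is a pair of total preorders $\rle$ and
$\lle$, given on the current points after every round, with the following
properties.
\begin{itemize}
\item[(F1)] If $x\rle y<u$ then $x<u$. If $u<x\lle y$ then $u<y$.
\item[(F2)] A relation $x\rle y$ or $x\lle y$ that holds now also held in
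all earlier rounds in which $x$ and $y$ were present.
\end{itemize}
One may think of $\rle$ and $\lle$ as what is known about the order of right
and of left endpoints. We denote the strict relations by $\rlt$ and $\llt$.
Totality and (F1) give:
\begin{itemize}
\item[(F3)] If $x<u$ and $y\nless u$ then $x\rlt y$. If $u<y$ and
$u\nless x$ then $x\llt y$. In particular, $x<y$ implies both $x\rlt y$ and
$x\llt y$.
\end{itemize}
A set of points is \emph{straight} if $\rle$ and $\lle$ coincide on it.

\begin{fact}\label{fact:frame}
For an on-line interval order Algorithm can maintain a frame. For an on-line
semi-order it can maintain a frame in which the set of all points is
straight.
\end{fact}

\begin{proof}
For an interval order let $x\rle y$ mean $x\up\supseteq y\up$, and let
$x\lle y$ mean $x\dn\subseteq y\dn$. For a semi-order let each of the two
relations mean that both inclusions hold. Property (F1) is immediate, and
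(F2) holds because inclusions survive the deletion of points.

Only totality in the second case needs an argument. If it fails, there are
$x,y$ with $x\up\supsetneq y\up$ and $x\dn\supsetneq y\dn$. Choose
$u\in x\dn\setminus y\dn$ and $v\in x\up\setminus y\up$. Then $y$ and the
chain $u<x<v$ form a $\mathbf{3+1}$.
\end{proof}

Given a frame, put
\[
\Left(z)=\{x: x\rle z,\ x\parallel z\},\qquad
\Right(z)=\{x: z\lle x,\ x\parallel z\}.
\]

\begin{fact}\label{fact:antichain}
If the set of all points is straight and the width is at most $w$, then
$\Left(z)$ and $\Right(z)$ have at most $w-1$ points each.
\end{fact}

\begin{proof}
If $x<y$ for some $x,y\in\Left(z)$, then $x<y\lle z$ gives $x<z$, which is
false. Hence $\Left(z)\cup\{z\}$ is an antichain. The argument for
$\Right(z)$ is dual.
\end{proof}

\subsection{The Lower Bound}\label{ssec:lower}
The following bound is known, see~\cite{Hop,BKKM}. We include its short
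proof, which will be extended in Sect.~\ref{ssec:intlower}.

\begin{proposition}\label{prop:lower}
If $w\geq2$ and $d<\frac43w$, then Spoiler wins against $d$ lists with a
semi-order of width $w$.
\end{proposition}

\begin{proof}
Spoiler presents antichains $A$ and $B$ of size $w$, with all of $A$ below
all of $B$. For any $a\in A$ and $b\in B$ he may continue with a point $z$
such that $z\dn=A\setminus\{a\}$ and $z\up=B\setminus\{b\}$. The result is a
semi-order of width $w$, as shown by the intervals $[0,4]$, $[2,6]$,
$[5,9]$, $[8,12]$, $[10,14]$ for $A\setminus\{a\}$, $a$, $z$, $b$,
$B\setminus\{b\}$, respectively.

The point $z$ can precede $a$ only in a list where $a$ is the last point of
$A$. It can follow $b$ only in a list where $b$ is the first point of $B$.
Since $a<b$, it cannot do both in the same list.

Suppose that Algorithm can answer every such move. Then each point of $A$ is
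last in $A$ in some list, so at least $2w-d$ points of $A$ are last in
exactly one list. This singles out at least $2w-d$ lists. The points of $B$
that are first in $B$ in exactly one list single out at least $2w-d$ lists
as well. No list is singled out twice, so $2(2w-d)\leq d$, a contradiction.
\end{proof}

\subsection{The Upper Bound}\label{ssec:upper}

\begin{proposition}\label{prop:upper}
Algorithm can maintain a realizer with $\lceil\frac43(w+1)\rceil$ lists on
every on-line semi-order of width at most $w$.
\end{proposition}

Algorithm splits its lists into blocks that work independently. We describe
a block for an arbitrary on-line order with a frame, since it will be used
again for interval orders.

A \emph{primal block} consists of two lists $L_0,L_1$, each containing all
the points, and two disjoint sets $J,F$ of points, initially empty. On
arrival a point $z$ may join $J$ or $F$, and then it stays there. Three
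rules have to be obeyed.
\begin{itemize}
\item[(B1)] The set $J$ is straight after every round.
\item[(B2)] The point $z$ may join $J$ only if $|\Left(z)\cap J|\leq1$.
\item[(B3)] The point $z$ may join $F$ only if $\Right(z)\cap F=\emptyset$.
\end{itemize}

\begin{lemma}\label{lem:block}
As long as these rules are obeyed, Algorithm can maintain $L_0$ and $L_1$ as
linear extensions so that, for every new point $z$ and every old point
$x\parallel z$:
\begin{itemize}
\item[(a)] if $x\in J$, then $z$ precedes $x$ in at least one of the lists;
\item[(b)] if $x\in F$, then $z$ follows $x$ in at least one of the lists.
\end{itemize}
If $J$ is to remain empty, one list suffices.
\end{lemma}

We call $J$ the \emph{upper set} of the block and give it \emph{capacity}
$2$. We call $F$ the \emph{lower set} and give it capacity $1$.

Reversing the order, and reversing and exchanging the two preorders, turns a
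primal block into a \emph{dual block}. Its lower set is straight and has
capacity $2$, and its upper set has capacity $1$. A block of either kind is
\emph{thin} if it has just one list and its set of capacity $2$ is omitted.

For all these blocks the rules and guarantees read the same. An upper set is
\emph{open} for $z$ if it contains fewer points of $\Left(z)$ than its
capacity. A lower set is open if the same holds with $\Right(z)$. The point
$z$ may join only open sets, and at most one set of each block. Points of
upper sets get guarantee (a), and points of lower sets get guarantee (b).
Consequently, \emph{if every point joins an upper set and a lower set, then
the lists of all blocks together form a realizer.}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Algorithm uses the frame from Fact~\ref{fact:frame} in which all sets are
straight. Write $w+1=3t+r$ with $r\in\{0,1,2\}$, and take $t$ primal and $t$
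dual blocks. If $r=1$, add a thin primal and a thin dual block. If $r=2$,
add a primal and a thin primal block. The number of lists is $4t$, $4t+2$ or
$4t+3$, respectively, which equals $\lceil\frac43(w+1)\rceil$. The upper
sets have total capacity $w+1$, and so do the lower sets.

Every point will join exactly one upper and one lower set. Let $z$ be a new
point. The upper sets are disjoint, so those that are not open have total
capacity at most $|\Left(z)|\leq w-1$, by Fact~\ref{fact:antichain}. Hence
the open upper sets have total capacity at least $2$. The same is true of
the open lower sets. No block has two sets of capacity $2$, so there are an
open upper set and an open lower set in different blocks. Algorithm puts $z$
into these two.
\end{proof}

It remains to prove Lemma~\ref{lem:block}. Informally, points of $F$ are
kept early in both lists. A point of $J$ is kept late in one list and almost
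as late in the other, where it gives way to a partner. We will see that one
of the two lists then always serves all points of $J$ at once, which leaves
the other list free to serve $F$.

Each $a\in J$ receives a permanent \emph{side} $\sigma(a)\in\{0,1\}$, and it
may have a \emph{partner} $p(a)\in J$. When a point $z$ arrives and the
frame has been updated, Algorithm proceeds in two steps.
\begin{itemize}
\item[(1)] Every $a\in J$ with $a\rlt p(a)$ loses its partner.
\item[(2)] Suppose that $z$ joins $J$. If $\Left(z)\cap J=\emptyset$, then
$z$ gets side $0$ and no partner. If $\Left(z)\cap J=\{x\}$, then put
$\sigma(z)=1-\sigma(x)$ and $p(z)=x$. If moreover $z\rle x$, put also
$p(x)=z$.
\end{itemize}

\begin{fact}\label{fact:partner}
After these steps, if $a$ has a partner, then $p(a)\in\Left(a)$ and
$\sigma(p(a))\neq\sigma(a)$. In the round in which this partner was
assigned, $\Left(a)\cap J=\{p(a)\}$.
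\end{fact}

\begin{proof}
Only the last statement for the assignment $p(x)=z$ is not immediate. Let
$y\neq z$ belong to $\Left(x)\cap J$. Then $y\rle x\rle z$, so $z\nless y$.
As $J$ is straight, $z\lle x$, so $y<z$ would give $y<x$. Hence
$y\in\Left(z)\cap J=\{x\}$, which is impossible. This also shows that $x$
had no partner just before the assignment.
\end{proof}

For $a\in J$ and $i\in\{0,1\}$ define
\[
\theta_i(a)=
\begin{cases}
p(a)&\text{if $i\neq\sigma(a)$ and $a$ has a partner,}\\
a&\text{otherwise.}
\end{cases}
\]
Thus $\theta_i(a)\rle a$, and if $\theta_i(a)\neq a$ then $\theta_i(a)$ has
side $i$. Call the index $i$ \emph{good} for $z$ if every $a\in J$ with
$a\nless z$ satisfies $\theta_i(a)\nless z$.

\begin{fact}\label{fact:good}
For every new point $z\notin J$, at least one index is good.
\end{fact}

\begin{proof}
Otherwise there are $a,c\in J$ of different sides such that $a,c\nless z$
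and $p(a),p(c)<z$. By (F3), each of $p(a),p(c)$ is strictly smaller in
$\rle$ than each of $a,c$. By symmetry we may assume that the current
partner of $a$ was assigned no earlier than that of $c$. In the round of
this assignment all four points were present. By (F2) and
Fact~\ref{fact:partner}, the only one of them that can now belong to
$\Left(a)$ is $p(a)$.

Suppose that $c\rle a$. Then $a\nless c$. Also $c\nless a$, since
$p(a)\rle c<a$ would give $p(a)<a$. So $c\in\Left(a)$, although
$c\neq p(a)$.

Suppose that $a\rle c$. Then $a\lle c$ by (B1), so $p(c)<a$ would give
$p(c)<c$. Together with $p(c)\rlt a$ this shows that $p(c)\in\Left(a)$. But
$p(c)\neq p(a)$, because their sides differ.
\end{proof}

Algorithm maintains three invariants in each list $L_i$. From now on we fix
$i$ and write $\theta$ for $\theta_i$.
\begin{itemize}
\item[(I1)] If $b\in F$, $y\neq b$ and $b\lle y$, then $b$ precedes $y$.
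\item[(I2)] If $a\in J$, $y\notin\{a,\theta(a)\}$ and $y\rle\theta(a)$, then
$y$ precedes $a$.
\item[(I3)] If $a\in J$, $b\in F$ and $\theta(a)\nless b$, then $b$
precedes $a$.
\end{itemize}

\begin{fact}\label{fact:old}
Suppose that the invariants held before $z$ arrived. After steps
\textup{(1)} and \textup{(2)}, all their requirements on the relative
position of two old points are still met.
\end{fact}

\begin{proof}
By (F2), updating the frame creates no new requirement on old points. It
remains to check the two ways in which $\theta(a)$ can change for an old
point $a$.

In step (1) it may change from $q=p(a)$ to $a$, where now $a\rlt q$. An old
point $y\neq a$ with $y\rle a$ satisfies $y\neq q$ and $y\rle q$. An old
point $b\in F$ with $a\nless b$ satisfies $q\nless b$, by (F1). So both
already precede $a$.

In step (2) it may change from $a$ to $z$, where $z\rle a$. Then $y\rle z$
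implies $y\rle a$, and $z\nless b$ implies $a\nless b$. Again nothing new is
required.
\end{proof}

To describe the position of $z$ we use four sets of \emph{old} points:
\begin{align*}
D&=z\dn\cup\{b\in F: b\lle z\},&
U&=z\up\cup\{a\in J: z\rle\theta(a),\ \theta(a)\neq z\},\\
D^+&=z\dn\cup\{b\in F: z\nless b\},&
U^+&=z\up\cup\{a\in J:\theta(a)\nless z\}.
\end{align*}
By (F3) we have $D\subseteq D^+$ and $U\subseteq U^+$. If $z$ is put after
$D$ and before $U$, then $L_i$ remains a linear extension, and (I1) and (I2)
hold for $y=z$.

\begin{fact}\label{fact:gaps}
In $L_i$, all of $D^+$ precedes all of $U$, and all of $D$ precedes all
of~$U^+$.
\end{fact}

\begin{proof}
Clearly $z\dn$ precedes $z\up$. If $y<z$ and $\theta(a)\nless z$, then
$y\rlt\theta(a)\rle a$, so $y$ precedes $a$ by (I2). If $b\in F$,
$z\nless b$ and $z<u$, then $b\llt u$, so $b$ precedes $u$ by (I1).

We are left with pairs $b\in F$, $a\in J$. By (I3) it is enough to exclude
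$\theta(a)<b$. For the first statement this would give $z\rle\theta(a)<b$
and hence $z<b$, contrary to the choice of $b$. For the second it would give
$\theta(a)<b\lle z$ and hence $\theta(a)<z$, contrary to the choice of $a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
We show how to insert a new point $z$. By Fact~\ref{fact:old}, only the
requirements that concern the position of $z$ have to be checked.

\smallskip\noindent\textbf{Case 1: $z\notin J\cup F$.}
Choose a good index. In the list with this index, put $z$ after $D$ and
before $U^+$. In the other list, put $z$ after $D^+$ and before $U$. Both
moves are possible by Fact~\ref{fact:gaps}, and they preserve the
invariants. For a good index, $U^+$ contains all points of $J$ incomparable
with $z$, which gives (a). The set $D^+$ contains all points of $F$
incomparable with $z$, which gives (b).

\smallskip\noindent\textbf{Case 2: $z\in F$.}
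In both lists put $z$ after $D$, before $U^+$, and before every old $y$ with
$z\lle y$. In view of Fact~\ref{fact:gaps}, we only have to check that $D$
precedes such a point $y$. Points of $z\dn$ are below $y$ by (F1). Let
$b\in F$ be old with $b\lle z$. Then $b\llt z$, since otherwise
$b\in\Right(z)$, against (B3). So $b\llt y$, and $b$ precedes $y$ by (I1).

This position also satisfies (I1) and (I3) for $b=z$. The list with a good
index gives (a). By (B3), all points of $F$ incomparable with $z$ lie in
$D$, which gives (b).

\smallskip\noindent\textbf{Case 3: $z\in J$.}
Consider either list $L_i$. Let $t=\theta_i(z)$, and define the following
sets of old points:
\[
E=\{y: y\rle t,\ y\neq t\},\qquad E'=\{b\in F: t\nless b\}.
\]
Since $t\nless z$, properties (F1) and (F3) give $D\subseteq E\cup E'$. We
put $z$ after $E\cup E'$, before $U$, and, if $t\neq z$, before $t$. Such a
position satisfies all invariants, including (I2) and (I3) for $a=z$. We
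have to show that it exists.

If $t\neq z$, then $t$ has side $i$. So $\theta(t)=t$, and $E\cup E'$
precedes $t$ by (I2) and (I3). Next, $t\rle z$ and (F1) give
$E'\subseteq D^+$, so $E'$ precedes $U$. For the same reason all points of
$E$ are below all points of $z\up$.

Finally, take $y\in E$ and an old $a\in J$ with $z\rle\theta(a)$ and
$\theta(a)\neq z$. Then $y\rle\theta(a)$, so $y$ precedes $a$ by (I2),
unless $y\in\{a,\theta(a)\}$. In that event
\[
\theta(a)\rle y\rle t\rle z\rle\theta(a).
\]
Thus $y$ and $\theta(a)$ are old points of $J$ tied with $z$ in $\rle$. By
(B2) both are equal to the unique point $x$ of $\Left(z)\cap J$, and step
(2) has set $p(z)=x$ and $p(x)=z$. From $y\neq t$ we get $t=z$, so
$i=\sigma(z)\neq\sigma(x)$. As $x$ does not have side $i$, the equality
$\theta(a)=x$ forces $a=x$. But $\theta(x)=p(x)=z$, a contradiction. Hence
the position exists.

In $L_{\sigma(z)}$ we have $t=z$, so $z$ follows all points of $F$
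incomparable with it. This is (b). For (a), let $x\in J$ with
$x\parallel z$, and consider $L_{\sigma(x)}$. If $x\in\Left(z)$, then $t=x$
in this list. Otherwise $z\rlt x=\theta(x)$, so $x\in U$. In both cases $z$
precedes $x$.

\smallskip
If $J$ remains empty, then (a) is void. Algorithm keeps a single list and in
Case~1 always puts $z$ after $D^+$ and before $U$.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper} together give
Theorem~\ref{thm:semi}.

\section{Interval Orders}

\subsection{The Lower Bound}\label{ssec:intlower}
In an interval order the final point of Proposition~\ref{prop:lower} may be
a long interval. This lets Spoiler single out lists in two consecutive
antichains on each side. His choice of the set $Q$ below, where he blocks
the lists that Algorithm has concentrated on few points, is in the spirit of
the adversary for lazy matching of Kozik and Matecki~\cite{KM}.

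\begin{proposition}\label{prop:intlower}
For $w\geq2$ we have $\vint(w)\geq\frac75w-\frac52$.
\end{proposition}

\begin{proof}
Suppose that Algorithm never loses with $d$ lists. Put $v=w-1$ and
$\delta=2v-d$. We may assume that $\delta>0$, and we put
$k=\lfloor\delta/12\rfloor$. Spoiler first builds an order $P$ of width $v$
in three phases.

\smallskip\noindent\textbf{Phase 1.}
Spoiler presents an antichain $A$ of size $v$. Each $a\in A$ is last in $A$
in some list, since otherwise a point above everything except $a$ would win.
So at least $\delta$ points $a$ are last in exactly one list, which we call
$L_a$.

We choose a set $S$ of $4k$ such points so that, for $a\in S$, the second
last point of $A$ in $L_a$ is outside $S$. To do so when $k>0$, join each
such $a$ to that second last point. No subgraph of the resulting graph has
more edges than vertices, so the graph is $3$-colorable. Some color class
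contains at least $\delta/3\geq4k$ of the points in question.

\smallskip\noindent\textbf{Phase 2.}
Spoiler presents an antichain $Z_1$ of size $2k$ above all of $A$. Assign
each $a\in S$ to the last point of $Z_1$ in $L_a$. Let $K$ consist of $k$
points of $Z_1$ with the largest numbers of assigned points. At least half
of $S$ is assigned to $K$. Choose a set $Q\subseteq S$ of $2k$ points
assigned to $K$. We claim that
\begin{equation}\label{eq:only}
\text{for $a\in Q$, only in $L_a$ does $a$ follow all of $A\setminus Q$.}
\end{equation}
Indeed, in any other list the last point of $A$ is some $a'\neq a$. If
$a'\notin Q$ we are done. Otherwise this list is $L_{a'}$, and its second
last point of $A$ lies outside $S$ and follows $a$.

\smallskip\noindent\textbf{Phase 3.}
Spoiler presents a set $Z_2$ of $v-2k$ points, each with down set
$A\setminus Q$. Let $Z=Z_1\cup Z_2$ and $P=A\cup Z$. The intervals $[0,1]$,
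$[0,3]$, $[2,5]$, $[4,5]$ for $A\setminus Q$, $Q$, $Z_2$, $Z_1$ show that
$P$ is an interval order of width $v$.

\smallskip
Let $a\in Q$. Every point of $Z_2$ precedes $a$ in some list, and
by~\eqref{eq:only} this list is $L_a$. Hence the last point of $Z$ in $L_a$
belongs to $K$. As in Phase~1, each point of $Z$ is last in $Z$ in some
list. For the $v-k$ points of $Z\setminus K$ this happens only in the $d-2k$
lists other than the $L_a$ with $a\in Q$. So at least
$2(v-k)-(d-2k)=\delta$ of them are last in exactly one list.

Call a list $L$ \emph{pinned} if there are a representation of $P$, a real
number $s$, and a point $x$ whose interval contains $s$, such that in no
list other than $L$ does $x$ follow all points lying entirely to the left of
$s$. The $2k$ lists $L_a$ with $a\in Q$ are pinned, with $x=a$ and $s=2$. So
are the $\delta$ further lists just found: extend the interval of the
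relevant point of $Z$ to $6$, and take $s=6$.

Spoiler now plays the dual of the three phases, building an order $P'$ all
of whose points are above all of $P$. This gives at least $\delta+2k$ lists
that are pinned in the dual sense. Suppose that a list $L$ is pinned in both
senses, by $x,s$ in $P$ and by $x',s'$ in $P'$. Place the representation of
$P'$ to the right of that of $P$, and present a point $z$ with the interval
$[s,s']$. The result is an interval order of width at most $v+1=w$, in which
$z$ is incomparable with $x$ and $x'$. Only in $L$ can $z$ precede $x$, and
only in $L$ can it follow $x'$. Since $x<x'$, Algorithm loses.

Therefore
\[
d\geq2(\delta+2k)\geq2\delta+\frac{\delta-11}{3}=\frac{7(2v-d)-11}{3},
\]
which gives $10d\geq14v-11=14w-25$.
\end{proof}

\subsection{The Upper Bound}
In an interval order the set of all points need not be straight. We cut it
into straight sets using the rule of Kierstead and Trotter~\cite{KT}. The
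\emph{level} of a new point $z$ is the least $j\geq1$ for which there is no
antichain consisting of $z$ and $j$ old points of level at most $j$. If the
width is at most $w$, then so is every level. The next fact is their
analysis of a level, stated for frames.

\begin{fact}\label{fact:level}
After every round each level is straight. For every point $z$, each of
$\Left(z)$ and $\Right(z)$ contains at most one point of the level of $z$.
\end{fact}

\begin{proof}
Let $x$ have level $j$. By the minimality of $j$, there is an antichain
$C_x$ consisting of $x$ and $j-1$ older points of smaller level. Every other
point $y$ of level $j$ is comparable with some point of $C_x$. Otherwise the
antichain $C_x\cup\{y\}$ would have kept the later of $x,y$ out of level
$j$.

Fix a representation of the current order. The intervals of $C_x$ share a
real number $t_x$, and no other interval of level $j$ contains $t_x$. Sort
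the level by these numbers. If $t_x<t_y$, then $y$ is above some point of
$C_x$, and $x$ is below some point of $C_y$. By (F3), $x\llt y$ and
$x\rlt y$. So both preorders coincide with our sorting. If $t_x<t_y<t_u$,
then $t_y$ separates the intervals of $x$ and $u$, so $x<u$. Thus only
consecutive points of a level can be incomparable.
\end{proof}

\begin{proposition}\label{prop:intupper}
Algorithm can maintain a realizer with $8\lceil w/3\rceil$ lists on every
on-line interval order of width at most $w$.
\end{proposition}

\begin{proof}
Split the levels into $\lceil w/3\rceil$ groups of at most three. Give each
group two primal blocks $B_1,B_2$ and two dual blocks $B_1',B_2'$, which
have eight lists in total.

For $h\in\{1,2\}$, a point of the $h$-th level of the group joins the upper
set of $B_h$ and the lower set of $B_h'$. These sets have capacity $2$ and
contain points of this level only. By Fact~\ref{fact:level} they are
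straight and always open for the new point.

A point $z$ of the third level joins the upper set of $B_1'$ or of $B_2'$.
These two sets are disjoint and together contain at most one point of
$\Left(z)$, so one of them is open. In the same way $z$ joins an open lower
set of $B_1$ or $B_2$.

Every point joins an upper and a lower set in different blocks, in
accordance with the rules. By Lemma~\ref{lem:block} and its dual, the lists
form a realizer.
\end{proof}

Propositions~\ref{prop:intlower} and~\ref{prop:intupper} together give
Theorem~\ref{thm:int}.

\end{document}
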